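\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{On zeros with respect to the replica number in models with full replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that full replica symmetry breaking is detected by the complex zeros of the moment $\av{Z^n}$ of the partition function. This answers a question of Ogure and Kabashima. The continuous random energy model with strictly concave covariance has, at low temperature, two transitions of the third order in $0<n<1$. We obtain the scaling limit of the moment at both. The zeros lie at distance of order $N^{-1/3}$ from the transition points, where $N$ is the system size, and after rescaling they converge to the zeros of two explicit Airy integrals. The incident angle is $\pi/6$ at the lower transition and $\pi/2$ at the upper one. For the Sherrington--Kirkpatrick model below its critical temperature, we deduce from recent estimates for real $n$ that a small disc $|n|<r$ contains a number of zeros of order $Nr^6$. A positive fraction of them satisfy $|\arg n|<\pi/11$. An extensive number of zeros also gather at the de Almeida--Thouless point.
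\end{abstract}

\section{Introduction}

The replica method studies a disordered system of size $N$ through the function
\begin{equation}
\phi(n)=\lim_{N\to\infty}\frac1N\log\av{Z^n},
\end{equation}
where $Z$ is the partition function and $\av{\cdots}$ is the average over the disorder. Replica symmetry breaking can make $\phi$ singular between $n=0$ and $n=1$, and continuation from the integers then fails. In the picture of Yang and Lee \cite{YL}, such a singularity is produced by complex zeros of $n\mapsto\av{Z^n}$. We call them \emph{replica zeros}.

Ogure and Kabashima \cite{OK1,OK2} worked out this picture for a discrete random energy model, which has one step of replica symmetry breaking (1RSB). By steepest descent they found that the zeros nearest to the critical replica number are at distance of order $N^{-1/2}$ from it, and that the direction of the $k$th zero tends to $\pi/4$ as $k$ grows. They also found that the number of zeros in a fixed rectangle is proportional to $N$. They ended by asking whether full replica symmetry breaking (FRSB) has a similar description.

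The numerical evidence pointed the other way. On trees, Obuchi and coworkers \cite{OKN,OKNO} saw zeros approach the real axis, but at points unrelated to any known replica symmetry breaking. Zeros of a single sample in the complex \emph{temperature} have since been studied for hierarchical models \cite{Tak,KK}, but these are different objects. To our knowledge, the scale and the position of replica zeros have not been determined for any model with FRSB.

We determine them for the continuous random energy model (CREM) \cite{BK}. The single 1RSB transition is replaced there by two transitions $n_-<n_+$. Theorem \ref{t:locus} gives the following comparison.
\begin{center}
\begin{tabular}{lccc}
\hline
transition & order & distance of zeros & incident angle\\ \hline
1RSB, from \cite{OK2} & 2 & $N^{-1/2}$ & $\pi/4$\\
FRSB, at $n_-$ & 3 & $N^{-1/3}$ & $\pi/6$\\
FRSB, at $n_+$ & 3 & $N^{-1/3}$ & $\pi/2$\\ \hline
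\end{tabular}
\end{center}
The theorem locates each individual zero up to $o(N^{-1/3})$. The limiting patterns depend neither on the temperature nor on the covariance. Theorem \ref{t:number} counts the zeros near $n_-$ on all small scales above $N^{-1/3}$. Theorem \ref{t:SK} answers the same question for the Sherrington--Kirkpatrick (SK) model.

Several ideas come from earlier work. The link between trees and the Fisher--KPP equation is that of Derrida and Spohn \cite{DS}. The scale $N^{1/3}$ and the Airy operator are known from the maximum of branching Brownian motion with decreasing variance \cite{FZ,MZ,NRR}. Those papers estimate the position of the maximum and bound its tail, whereas to locate zeros we need convergence of a complex transform. Comparison with absorbing walls is used in \cite{HNRR}, and the evolution of exponential moments of a front in \cite{BBD}. For the SK model we rely on results for real $n$, mostly from recent preprints \cite{AL,Pei,Chen,OAI}, which are stated in section \ref{s:SKinput}. The results on the CREM do not depend on them.

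Section \ref{s:zeros} gives the tools from complex analysis and studies the two scaling functions. Section \ref{s:CREM} contains the main results, on the CREM. Section \ref{s:SK} treats the SK model, and section \ref{s:sum} is a summary. Zeros are counted with multiplicity, and $\nu_N(n_0,r)$ is the number of replica zeros with $|n-n_0|<r$. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

\section{Replica zeros and analyticity}\label{s:zeros}

\subsection{From the real axis to the complex plane}

The moment is a Laplace transform, so $|\av{Z^n}|\le\av{Z^{\re n}}$. This ridge property \cite{LO} allows one to count zeros from data on the real axis. Parts (a) and (b) below are a form of the standard Yang--Lee argument; compare \cite{Sok}.

\begin{proposition}\label{p:count}
Let $f_j$ be entire Laplace transforms of positive measures on $\R$, and let $V_j\to\infty$. Suppose that $V_j^{-1}\log f_j(x)$ has a finite limit $U_0(x)$ for every $x$ in an open interval $I$.
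\begin{enumerate}
\item[(a)] A compact subset of $I+\ii\R$ contains $O(V_j)$ zeros of $f_j$. It contains $o(V_j)$ zeros if $U_0$ is affine on $I$.
\item[(b)] If $U_0$ is not real analytic at $x_0\in I$, every open disc centred at $x_0$ contains at least $cV_j$ zeros for large $j$, with $c$ depending on the disc.
\item[(c)] If $I=\R$ and $U_0(x)=c_0x_+^6$ with $c_0>0$, the sector $\{0<|z|<1,\ |\arg z|<\pi/11\}$ contains at least $cV_j$ zeros for large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $U_j=V_j^{-1}\log|f_j|$ are subharmonic and satisfy $U_j(z)\le U_j(\re z)$. On $I$ they are convex, so they converge locally uniformly there. By \cite[Theorem 4.1.9]{Hor}, every subsequence has a further subsequence converging in $L^1_{\rm loc}(I+\ii\R)$ to a subharmonic $U$, with $\limsup U_j\le U$ everywhere. The bound $U(z)\le U_0(\re z)$ holds almost everywhere, and hence everywhere by the mean value inequality. Thus $U=U_0$ on $I$. The counting measures of the zeros, divided by $V_j$, converge vaguely to $\Delta U/2\pi$.

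This gives the first bound in (a). If $U_0$ is affine, $U(z)-U_0(\re z)$ is subharmonic and attains its maximum $0$. It therefore vanishes, and $\Delta U=0$. If (b) failed, some limit $U$ would be harmonic near $x_0$, and $U_0$ would be analytic there.

Suppose that (c) fails, and take $c_0=1$. Some limit $U$ is then harmonic in the sector. The function $W=U-\re z^6$ vanishes on $(0,1)$ and is even under conjugation. By the reflection principle it vanishes in the whole sector.

With $t=\tan\vartheta$ we have
\[
\cos6\vartheta-\cos^6\vartheta=-t^2(t^4-15t^2+15)\cos^6\vartheta .
\]
This is a positive number $\delta$ at $\vartheta_2=\arctan\sqrt{1.09}$, so $W\le-\delta|z|^6$ on the ray $\arg z=\vartheta_2$. Since $\vartheta_2<\pi/4+0.022<\pi/11+\pi/6$, we can choose $\vartheta_1\in(\vartheta_2-\pi/6,\pi/11)$ and $6<p<\pi/(\vartheta_2-\vartheta_1)$. For large $C$,
\[
W(re^{\ii\vartheta})\le-\delta r^6\sin6(\vartheta-\vartheta_1)+Cr^p\sin p(\vartheta-\vartheta_1)
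\]
on the boundary of $\{r<1/2,\ \vartheta_1<\vartheta<\vartheta_2\}$. On the arc this holds because $W$ is bounded above and vanishes near $\vartheta_1$. The right side is harmonic, so the inequality holds inside as well. It gives $W<0$ for fixed $\vartheta\in(\vartheta_1,\pi/11)$ and small $r$, a contradiction.
\end{proof}

\subsection{Two examples}

Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function. The scaling functions of the CREM will be the entire functions
\begin{equation}\label{Psi}
\Psi_-(z)=\int_0^\infty e^{zx}\Ai(x+a_1)\,dx,\qquad
\Psi_+(z)=e^{z^3/3}g(z),
\end{equation}
where
\[
g(z)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{e^{-z\zeta}}{\Ai(\zeta)}\,d\zeta .
\]
Up to scaling, $g$ is the function found by Groeneboom \cite{Gro} for Brownian motion with a parabolic drift. It is positive on $\R$, and so is $\Psi_-$. Closing the contour to the left gives the known series
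\begin{equation}\label{gseries}
g(z)=\sum_{j\ge1}\frac{e^{-a_jz}}{\Ai'(a_j)}\qquad(\re z<0).
\end{equation}
We use the standard asymptotics of $\Ai$ and of $a_j$ \cite[Chapter 9]{DLMF}, and the identity
\begin{equation}\label{AiLap}
\int_{-\infty}^\infty e^{zx}\Ai(x+a)\,dx=e^{z^3/3-az}\qquad(\re z>0,\ a\in\R).
\end{equation}

\begin{proposition}\label{p:zeros}
Each of $\Psi_\pm$ has infinitely many zeros, which form conjugate pairs. Let $z_k^\pm$ be those in the upper half plane, ordered by modulus, and put $R_k=(6\pi k)^{1/3}$. As $k\to\infty$,
\begin{equation}\label{zk}
z_k^-=R_ke^{\ii\pi/6}+\frac{a_1}{R_k}e^{-\ii\pi/6}+O\Big(\frac{\log k}{k^{2/3}}\Big),
\qquad z_k^+=\ii R_k\,(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The function $\Psi_-$.} For $\pi/3\le\arg z\le\pi$, turn the path in \eqref{Psi} to the ray $\arg x=\pi/4$. Watson's lemma gives $\Psi_-(z)\sim\Ai'(a_1)z^{-2}$, so this sector has no large zeros. For $|\arg z|\le\pi/3$, subtract from \eqref{AiLap} the integral over $x<0$ and apply Watson's lemma to the latter:
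\[
\Psi_-(z)=e^{z^3/3-a_1z}+\Ai'(a_1)z^{-2}\big(1+O(z^{-1})\big).
\]
Since $\Ai'(a_1)>0$, the large zeros are the solutions of
\[
z^3/3-a_1z+2\log z-\log\Ai'(a_1)+O(z^{-1})=(2k+1)\pi\ii,\qquad k\in\mathbb Z .
\]
In the variable $\zeta=z^3/3$ the left side is $\zeta+O(|\zeta|^{1/3})$. Rouch\'e's theorem on the disc $|\zeta-(2k+1)\pi\ii|<|k|^{1/2}$ gives exactly one solution for each large $|k|$, and there are no other large solutions. One iteration of the equation gives \eqref{zk}. Reordering by modulus affects only the error term.

\emph{The function $g$.} By \eqref{gseries}, $g(z)\sim e^{-a_1z}/\Ai'(a_1)$ uniformly as $\re z\to-\infty$. For the right half plane we use
\[
1/\Ai(\omega^2)=2\sqrt{\pi\omega}\,e^{2\omega^3/3}(1+o(1))\qquad\text{uniformly as }\re\omega\to+\infty .
\]
For $|\arg\omega|\le5\pi/12$ this is the usual expansion. For larger $|\arg\omega|$ there is a second exponential, whose relative size $|e^{4\omega^3/3}|$ tends to zero.

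Substitute $\zeta=\omega^2$ and move the path from the rays $\arg\omega=\pm\pi/4$ to the line $\omega=z+\ii\eta$, $\eta\in\R$. The connecting segments $\omega=p+\ii y$, $\re z\le p\le|y|$, do not contribute as $|y|\to\infty$, because on them
$\re(-z\omega^2+2\omega^3/3)\le-py^2/3+2|z|p|y|$. We obtain
\[
g(z)=\frac2{\sqrt\pi}e^{-z^3/3}\int_\R(z+\ii\eta)^{3/2}e^{-z\eta^2-2\ii\eta^3/3}(1+o(1))\,d\eta\sim2ze^{-z^3/3},
\]
uniformly as $z\to\infty$ in $|\arg z|\le\pi/2-\delta$, for each $\delta>0$. Hence the arguments of the large zeros tend to $\pm\pi/2$.

The defining integral gives $\log|g(z)|\le C(1+|z|^3)$. By the compactness theorem used above, $R^{-3}\log|g(Rz)|$ converges in $L^1_{\rm loc}$ as $R\to\infty$. The limit is $-\re z^3/3$ in the right half plane and $0$ in the left. Its Laplacian is the measure $y^2dy$ on the imaginary axis. So $g$ has $(1+o(1))R^3/3\pi$ zeros in $|z|<R$, which proves the second formula.
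\end{proof}

\subsection{Remark on incident angles}

If two analytic solutions compete at a transition of order $d$, the possible incident angles are $(2l-1)\pi/2d$ with $1\le l\le d$ \cite{JJK,OK2}. For $d=3$ these are $\pi/6$, $\pi/2$ and $5\pi/6$. The rule does not say which of them occur. Each of the functions $\Psi_\pm$ selects exactly one, and they select different ones.

\section{Replica zeros of the continuous random energy model}\label{s:CREM}

\subsection{The model and an exact expression for the moment}

Let $\gamma\in C^1[0,1]$ satisfy $\gamma>0$ and $\gamma'>0$. One particle starts at the origin at time $0$, and every particle splits in two at rate one. At time $t\le N$ the particles perform independent Brownian motions with variance $2\gamma(t/N)^{-2}$ per unit time. The partition function is $Z=\sum_ie^{\beta X_i}$, where the $X_i$ are the positions at time $N$. The moment $\av{Z^n}$ is entire in $n$.

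Two particles that separated at time $qN$ have covariance $NA(q)$, where $A(q)=2\int_0^q\gamma^{-2}$. This is the continuous-time version of the CREM, for an arbitrary $C^2$ covariance with $A'>0>A''$. The Parisi function of the CREM is $\min(1,\gamma(q)/\beta)$ \cite{BK}, so the phase $\beta>\gamma(0)$ has FRSB. We assume $\beta>\gamma(0)$ throughout.

In reversed time, put
\[
\lambda(t)=\gamma(1-t/N),\qquad D(t)=\lambda(t)^{-2},\qquad b(t)=\gamma'(1-t/N)=-N\dot\lambda(t).
\]
Let $Z_t$ be the partition function of the descendants of a particle placed at the origin at time $N-t$. As in \cite{DS}, conditioning on the first splitting shows that $G(t,x)=1-\av{\exp(-e^{-\beta x}Z_t)}$ solves
\begin{equation}\label{KPP}
\partial_tG=D\,\partial_x^2G+G(1-G),\qquad G(0,x)=1-\exp(-e^{-\beta x}).
\end{equation}
The function $G(t,\cdot)$ is the tail probability of $\beta^{-1}(\log Z_t+\chi)$, where $\chi$ is an independent standard Gumbel variable. Therefore
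\begin{equation}\label{exact}
\Gamma(1-n)\av{Z^n}=\theta\int_\R e^{\theta x}G(N,x)\,dx,\qquad\theta=\beta n,\quad0<\re n<1 .
\end{equation}

\subsection{Results}

Define
\[
n_-=\frac{\gamma(0)}\beta,\quad n_+=\frac{\gamma(1)}\beta,\quad
\ell_-=\Big(\frac N{\gamma(0)^2\gamma'(0)}\Big)^{1/3},\quad
\ell_+=\Big(\frac N{\gamma(1)^2\gamma'(1)}\Big)^{1/3}.
\]
For $0<n<1$ the generating function has the expected form
\begin{equation}\label{phi}
\phi(n)=nf+\int_0^1\Big(\frac{\beta n}{\gamma(q)}-1\Big)_+^2dq ,
\end{equation}
with $f$ independent of $n$; we verify this in section \ref{s:real}. Thus $\phi$ is linear below $n_-$. If $n_+<1$, then on $(n_+,1)$ it equals the replica symmetric solution $\phi_{\rm RS}(n)=1+\beta^2n^2A(1)/2$. At both points the first derivative to jump is the third.

\subsubsection{Positions of the zeros}

\begin{theorem}\label{t:locus}
The following limits hold as $N\to\infty$, uniformly for $z$ in compact subsets of $\C$.
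\begin{enumerate}
\item[(a)] Let $\beta>\gamma(0)$ and $n=n_-+z/(\beta\ell_-)$. There are $c_N^->0$ and $d_N\in\R$ such that
\[
c_N^-\,e^{-d_Nz}\av{Z^n}\longrightarrow\Psi_-(z).
\]
\item[(b)] Let $\beta>\gamma(1)$ and $n=n_++z/(\beta\ell_+)$. There are $c_N^+>0$ such that
\[
c_N^+\,e^{-N\phi_{\rm RS}(n)}\av{Z^n}\longrightarrow\Psi_+(z).
\]
\end{enumerate}
Consequently, the replica zeros within $O(N^{-1/3})$ of $n_\pm$ are exactly
\begin{equation}\label{nk}
n_k^\pm=n_\pm+\frac{z_k^\pm}{\beta\ell_\pm}+o(N^{-1/3}),\qquad k=1,2,\dots,
\end{equation}
and their complex conjugates.
\end{theorem}

Equation \eqref{nk} follows from (a) and (b) by Hurwitz's theorem. By the incident angle we mean the limit of $\arg(n_k^\pm-n_\pm)$ as first $N\to\infty$ and then $k\to\infty$. By \eqref{zk} it is $\pi/6$ at $n_-$ and $\pi/2$ at $n_+$. More precisely,
\[
\arg z_k^-=\frac\pi6+\frac{\sqrt3\,|a_1|}{2(6\pi k)^{2/3}}+O\Big(\frac{\log k}k\Big).
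\]
The correction is positive, as in the 1RSB case \cite{OK2}, where it is of order $k^{-1}\log k$.

\subsubsection{Number of the zeros}

By \eqref{zk} and \eqref{nk}, the disc $|n-n_\pm|<R/(\beta\ell_\pm)$ contains $(1+o(1))R^3/3\pi$ zeros as $N\to\infty$ and then $R\to\infty$. At $n_-$ the cubic law persists up to radii of order one.

\begin{theorem}\label{t:number}
There is $K<\infty$ such that
\[
K^{-1}Nr^3\le\nu_N(n_-,r)\le KNr^3\qquad\text{whenever }KN^{-1/3}\le r\le K^{-1}.
\]
If $\beta>\gamma(1)$, then also $\liminf_N\nu_N(n_+,r)/N>0$ for every $r>0$.
\end{theorem}

\subsection{Proofs}

Put $L=N^{1/3}$. Near a transition, the integral \eqref{exact} is dominated by a layer of width $L$ ahead of the front of $G$. We show that in this layer the nonlinear term acts as an absorbing wall.

\subsubsection{The moving frame}

Let $t_*=\inf\{t\ge0:\lambda(t)\le\beta\}$. The ratio $t_*/N$ is a constant smaller than one. Put
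\[
\mu=\min(\beta,\lambda),\qquad\xi(t)=\int_0^t\Big(D\mu+\frac1\mu\Big),\qquad
u(t,y)=G(t,\xi(t)+y),\qquad v=e^{\lambda(t)y}u .
\]
For $t\ge t_*$ we have $\dot\xi=2/\lambda$, and \eqref{KPP} becomes
\begin{equation}\label{veq}
\partial_tv=D\,\partial_y^2v-\frac bN\,yv-uv .
\end{equation}

Let $\Lambda_t(\theta)=\log\big(\theta\int e^{\theta y}u(t,y)\,dy\big)$ for $0<\theta<\beta$. This is the cumulant generating function of the law with tail $u(t,\cdot)$. It is convex, and $\Lambda_t(0+)=0$. The function $e^{\theta y}u$ solves a forward diffusion equation with drift $2D(\theta-\lambda)$ and growth rate $(\theta/\lambda-1)^2-u$. For $t_*\le t\le t'$ the Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
\Lambda_{t'}(\theta)=\Lambda_t(\theta)+\int_t^{t'}\Big(\frac\theta\lambda-1\Big)^2+\log\E\exp\Big(-\int_t^{t'}u(r,Y_r)\,dr\Big).
\end{equation}
Here $Y_t$ has density proportional to $e^{\theta y}u(t,y)$, and $Y$ moves with drift $2D(\theta-\lambda)$ and variance $2D$ per unit time.

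Whenever $\lambda(t)<\beta$, define
\[
M(t)=\int v\,dy,\qquad\bar y(t)=\frac1M\int yv\,dy,\qquad m(t)=\frac{\Lambda_t(\lambda)}\lambda=\frac{\log(\lambda M)}\lambda .
\]
We use $m$ as the position of the front. Markov's inequality gives
\begin{equation}\label{markov}
u(t,y)\le\min\big(1,e^{-\lambda(t)(y-m(t))}\big).
\end{equation}
By \eqref{FK}, $\partial_t\Lambda_t(\theta)\le0$ at $\theta=\lambda(t)$. Differentiating $m$ we find
\begin{equation}\label{mono}
-\lambda\dot m\ge\frac bN\big(\Lambda_t'(\lambda)-m\big)=\frac bN\Big(\bar y+\frac1\lambda-m\Big)\ge0,
\end{equation}
where the last inequality follows from convexity. Thus $m$ is nonincreasing. Adding a constant to $\xi$ preserves \eqref{veq}--\eqref{mono} and subtracts that constant from $m$. We call this translating the frame.

\begin{lemma}\label{l:lc}
The functions $u(t,\cdot)$ and $v(t,\cdot)$ are log-concave.
\end{lemma}

\begin{proof}
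The initial condition is the tail of a log-concave density, so it is log-concave. The heat flow preserves log-concavity. The logistic flow over a time $s$ acts on $\log G$ by the map $p\mapsto s+p-\log(1+(e^s-1)e^p)$. This map is increasing and concave, so it preserves log-concavity too. The Lie--Trotter product formula, which converges because the nonlinearity is Lipschitz on $[0,1]$, gives the claim.
\end{proof}

We use this through the following fact \cite[Proposition 2]{CS}.

\medskip\noindent
(LC) \emph{Suppose that log-concave probability densities $f_j$ converge weakly to a density $f$. Then $f$ has exponential tails. If $f(x)\le Ce^{-a_0|x|}$, then $\int e^{a|x|}|f_j-f|\to0$ for every $a<a_0$.}

\begin{lemma}\label{l:front}
For $t_*\le t\le N$ we have $u(t,L/2)\ge e^{-CL}$. For $t_*+1\le t\le N$ we have $-CL\le m(t)\le C\log N$.
\end{lemma}

\begin{proof}
Dropping the term $-G^2$ in \eqref{KPP} gives
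\begin{equation}\label{annealed}
G(t,x)\le\exp\Big(-\beta x+\int_0^t(1+D\beta^2)\Big).
\end{equation}
At $t=t_*+1$ this yields $u\le\min(1,Ce^{-\beta y})$. Since $\beta-\lambda\ge c/N$ at that time, $M\le CN$. The upper bound on $m$ follows by monotonicity.

Define $\eta$ by $\dot\eta=2D\mu$ and $\eta(t_*)=\xi(t_*)$. Then $\eta\ge\xi$ before $t_*$, and $\eta=\xi$ afterwards. On the strip $\eta\le x\le\eta+L$ put
\[
H=\tfrac12\exp\big(-\beta L-C_1t/L^2-\mu(x-\xi)\big)\sin\frac{\pi(x-\eta)}L .
\]
A direct calculation gives
\[
\partial_tH-D\,\partial_x^2H-H(1-H)=H\Big(\frac{\pi^2D-C_1}{L^2}-\dot\mu(x-\xi)+H\Big).
\]
On the strip, $-\dot\mu(x-\xi)\le CL/N=C/L^2$ and $H\le e^{-\beta L}$. So $H$ is a subsolution if $C_1$ is large. At $t=0$ either $\mu=\beta$ or the strip is $[0,L]$, and in both cases $H\le e^{-\beta x}/2\le G$. Hence $H\le G$ at all times, which gives the bound on $u$. The lower bound on $m$ follows from \eqref{markov}.
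\end{proof}

\subsubsection{Comparison with an absorbing wall}

Let $B$ be a Brownian motion with variance $2D(t)$ per unit time, started from $y$ at time $t_0$. Define
\[
T^a_{t_0,t}\varphi(y)=\E\Big[\varphi(B_t)\exp\Big(-\frac1N\int_{t_0}^tbB\Big);\ B>a\text{ on }[t_0,t]\Big].
\]
Put $h=3\log L/\gamma(0)$ and $w=\log^2L$.

\begin{lemma}\label{l:wall}
Fix $C_0$. In any translated frame, suppose that $\lambda(t_0)<\beta$ and $m(t_0)\le0$. For $0\le t-t_0\le C_0L^2$, $0\le\varphi\le1$ and large $N$,
\[
\Big(1-\frac{C_0}L\Big)\int v(t_0)\,T^h_{t_0,t}\varphi\ \le\ \int v(t)\,\varphi\ \le\ \int v(t_0)\,T^{-w}_{t_0,t}\varphi+e^{-cw}.
\]
\end{lemma}

\begin{proof}
Let $v^a$ solve \eqref{veq} without the term $uv$ on $y>a$, with $v^a=0$ at $y=a$ and $v^a(t_0)=v(t_0)$. Then $\int v^a(t)\varphi=\int v(t_0)T^a_{t_0,t}\varphi$. From time $t_0$ on, \eqref{markov} and \eqref{mono} give $v\le1$ everywhere and $u\le L^{-3}$ on $y\ge h$. The maximum principle yields $v\ge e^{-(t-t_0)/L^3}v^h$, which is the lower bound.

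On $y\ge-w$ the function
\[
v^{-w}+\exp\big(-\gamma(0)w+C(t-t_0)/L^2-(y+w)/L\big)
\]
is a supersolution of \eqref{veq} for large $C$. It dominates $v$ at $y=-w$, since $v\le e^{\lambda y}$. The added term has integral $O(Le^{-\gamma(0)w})$, and the mass of $v$ on $y<-w$ is $O(e^{-\gamma(0)w})$. This gives the upper bound.
\end{proof}

The local units of length and time are $\ell(t)=(ND/b)^{1/3}$ and $\tau(t)=\ell^2/D$. They are of order $L$ and $L^2$, and $\ell(0)=\ell_+$, $\ell(N)=\ell_-$. Over a time $O(L^2)$, each of $\lambda$, $b$, $\ell$, $\tau$ changes by a factor $1+o(1)$.

Let $P_s$ be the semigroup generated by $\partial_x^2-x$ on $x>0$, with absorption at $0$. Its kernel is
\begin{equation}\label{kernel}
P_s(x_0,x)=\sum_{j\ge1}e^{a_js}\psi_j(x_0)\psi_j(x),\qquad\psi_j(x)=\frac{\Ai(x+a_j)}{\Ai'(a_j)} .
\end{equation}
Here $|\psi_j|\le1$ on $\R$, $\int_0^\infty(1+x)|\psi_j|\le Ca_j^2$, and $|a_j|$ is of order $j^{2/3}$. We set $P_s\varphi=0$ on $x\le0$. Let $\varphi$ be bounded and continuous, $|a|\le w$, $\ell=\ell(t_0)$, and $(t-t_0)/\tau(t_0)\to s>0$. Brownian scaling gives
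\begin{equation}\label{scaling}
T^a_{t_0,t}\big[\varphi(\cdot/\ell)\big](\ell x)\longrightarrow P_s\varphi(x),
\end{equation}
boundedly and locally uniformly in $x\in\R$.

\subsubsection{The lower transition}

Let $\rho_t$ be the law of $(y-m(t))/\ell(t)$ under the density $v(t,y)/M(t)$. It does not change when the frame is translated. Let $\rho_*$ be the probability measure on $x>0$ with density proportional to $\psi_1$.

\begin{proposition}\label{p:airy}
Uniformly for $(t_*+3N)/4\le t\le N$, the law $\rho_t$ converges weakly to $\rho_*$, and
\begin{equation}\label{drop}
0\le m(t)-m(N)\le C\big(1+(N-t)/L^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Given a constant $K$, call a time $t\ge t_*+1$ with $t+\tau(t)\le N$ \emph{good} if
\[
\int x\,\rho_t(dx)\le K\qquad\text{and}\qquad m(t)-m(t+\tau(t))\le K .
\]

\emph{Step 1: a good time exists.} Let $I=[t_*+1,(t_*+N)/2]$, an interval of length at least $cN$. By Lemma \ref{l:front}, $m$ decreases by at most $CL$ on $[t_*+1,N]$. Together with \eqref{mono} this gives
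\[
\int_I\frac{\bar y+1/\lambda-m}{\ell}\,dt\le CN,\qquad
\int_I\big(m(t)-m(t+\tau(t))\big)dt\le CL^2\cdot L=CN .
\]
Both integrands are nonnegative, and the first exceeds the mean of $\rho_t$. So $I$ contains a good time $t_0$ if $K$ is large enough, independently of $N$. Fix such a $K$ which also exceeds $|a_1|/\gamma(0)$ and the mean of $\rho_*$.

\emph{Step 2: evolution from a good time.} Take a sequence of good times $t=t_N$, and translate the frame so that $m(t)=0$. Then $\lambda(t)M(t)=1$, and $u\le1$ gives $\rho_t((-\infty,-x])\le e^{-\lambda\ell x}$. As the means are at most $K$, the laws $\rho_t$ converge along a subsequence to a law $\rho$ on $[0,\infty)$ with mean at most $K$. If $(t'-t)/\tau(t)\to s>0$, Lemma \ref{l:wall} and \eqref{scaling} give
\[
\lambda(t)\int\varphi(y/\ell(t))\,v(t',y)\,dy\longrightarrow\rho(P_s\varphi).
\]
Taking $\varphi=1$ we get $e^{\lambda(t')m(t')}\to\rho(P_s1)$. For $s=1$, goodness then implies $\rho(P_11)\ge e^{-\gamma(1)K}$, so $\rho\ne\delta_0$. It follows that, for every $s>0$,
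\begin{equation}\label{step}
\lambda(t')m(t')\to\log\rho(P_s1)>-\infty,\qquad\rho_{t'}\to\frac{\rho P_s}{\rho(P_s1)}\quad\text{weakly}.
\end{equation}
The means converge as well, by Lemma \ref{l:lc} and (LC).

\emph{Step 3: relaxation.} Let $\mathcal C$ be the set of laws on $[0,\infty)$ with mean at most $K$ and $\rho(P_11)\ge e^{-\gamma(1)K}$. It is weakly compact and excludes $\delta_0$, so $\inf_{\mathcal C}\rho(\psi_1)>0$. By \eqref{kernel}, as $s\to\infty$ and uniformly on $\mathcal C$, the law $\rho P_s/\rho(P_s1)$ tends to $\rho_*$ in total variation with weight $1+x$. Likewise $\rho(P_s1)/\rho(P_{s+1}1)\to e^{|a_1|}$.

Fix $\delta>0$. Choose $S\ge1$ such that, for all $s\ge S$ and $\rho\in\mathcal C$, this law has mean less than $K$ and Prokhorov distance less than $\delta$ from $\rho_*$, and this ratio is less than $e^{\gamma(0)K}$.

For large $N$ the following then holds whenever $t$ is good and $t'=t+s\tau(t)\le N$ with $S\le s\le3S$:
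\begin{itemize}
\item $\rho_{t'}$ is within $\delta$ of $\rho_*$;
\item $m(t)-m(t')$ is bounded by a constant depending on $S$;
\item $t'$ is good, provided $t'+\tau(t')\le N$.
\end{itemize}
Indeed, a sequence of counterexamples would contradict \eqref{step}, applied at $s$ and at $s+1$.

\emph{Step 4: iteration.} Put $t_{j+1}=t_j+S\tau(t_j)$. By induction, $t_j$ is good as long as $t_j+\tau(t_j)\le N$. Every $t\in[(t_*+3N)/4,N]$ equals $t_j+s\tau(t_j)$ for some $j$ and some $s\in[S,3S]$. So $\rho_t$ is within $\delta$ of $\rho_*$, and $\delta$ was arbitrary. Fixing one $\delta$ and adding the decrements of $m$ gives \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:locus}(a)]
The density of $\rho_*$ decays faster than any exponential. Proposition \ref{p:airy}, Lemma \ref{l:lc} and (LC) give $\int e^{zx}\rho_N(dx)\to\Psi_-(z)/\Psi_-(0)$, locally uniformly on $\C$. For $n=n_-+z/(\beta\ell_-)$, equation \eqref{exact} reads
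\[
\int e^{zx}\rho_N(dx)=\frac{n_-\,\Gamma(1-n)}{n\,\Gamma(1-n_-)}\,e^{-z(\xi(N)+m(N))/\ell_-}\,\frac{\av{Z^n}}{\av{Z^{n_-}}}.
\]
The first factor on the right tends to one.
\end{proof}

\subsubsection{Real moments and the number of zeros}\label{s:real}

We claim that, for $\theta$ between $0$ and a constant slightly larger than $\gamma(0)$,
\begin{equation}\label{realest}
\Lambda_N(\theta)-\theta m(N)=N\int_0^1\Big(\frac\theta{\gamma(q)}-1\Big)_+^2dq+O\big(1+L|\theta-\gamma(0)|\big).
\end{equation}
The left side is convex and vanishes at $0$ and at $\gamma(0)$. Its derivative at $\gamma(0)$ is $\bar y+1/\lambda-m=O(L)$, because the mean of $\rho_N$ converges. This proves the claim for $\theta\le\gamma(0)$.

For $\theta>\gamma(0)$ apply \eqref{FK} with $\lambda(t)=\theta$ and $t'=N$. Then $\Lambda_t(\theta)=\theta m(t)$, and by \eqref{drop} we may replace $m(t)$ by $m(N)$. It remains to bound the expectation in \eqref{FK} from below. By Proposition \ref{p:airy}, $Y_t\ge m(t)+2L$ with probability at least $c$. The drift of $Y$ at time $r$ is at least $c(r-t)/N$. In the units $L$ and $L^2$, the increments of $Y$ thus dominate a Brownian motion plus a fixed parabola. They stay above $-L$ until time $N$ with probability at least $c$. On these events $\int u(r,Y_r)\,dr\le Ne^{-cL}$, by \eqref{markov} and \eqref{mono}. The expectation therefore lies in $[c,1]$, and \eqref{realest} follows.

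Next take any fixed $\theta\in(\gamma(0),\beta)$. Apply \eqref{FK} with $\lambda(t)=\theta$, or with $t=0$ if $\theta\ge\gamma(1)$. By Lemma \ref{l:front}, or directly if $t=0$, we have $\Lambda_t(\theta)=O(L)$ and $m\le C\log N$ from time $t$ on. The same lemma shows that $Y_t\ge L/3$ with probability at least $e^{-CL}$. The drift is nonnegative, so $Y$ then stays above $L/4$ with probability at least $1/N$. Thus the last term of \eqref{FK} is $O(L)$. Together with \eqref{realest} and \eqref{exact}, this proves \eqref{phi} with $f=\beta\xi(N)/N$.

\begin{proof}[Proof of Theorem \ref{t:number}]
Suppose that no $K$ works. Then there is a sequence of pairs $(N,r)$ with $r\to0$ and $rL\to\infty$, along which $\nu_N(n_-,r)/(Nr^3)$ tends to $0$ or to $\infty$. Consider
\[
f_j(z)=\av{Z^n}e^{-\beta n(\xi(N)+m(N))},\qquad n=n_-+rz,\qquad V_j=Nr^3 .
\]
Since $1+rL=o(Nr^3)$, equation \eqref{realest} gives $U_0(x)=\beta^3x_+^3/(3\gamma(0)^2\gamma'(0))$. Parts (a) and (b) of Proposition \ref{p:count} yield a contradiction. The statement at $n_+$ follows from \eqref{phi} and Proposition \ref{p:count}(b) with $V_j=N$.
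\end{proof}

\subsubsection{The upper transition}

\begin{proof}[Proof of Theorem \ref{t:locus}(b)]
Now $t_*=0$ and $\lambda(0)<\beta$. Write $\ell=\ell_+$ and $\tau=\tau(0)$. Translate the frame, by a constant independent of $N$, so that $m(0)=0$. Then $m\le0$ at all times.

\emph{Step 1: the mass moves away from the wall.} We have $v(0,\cdot)\ge L^{-C}$ on $[h+1,h+2]$, and $T^h_{0,t}1\ge c/\sqrt L$ on this interval for $t\le L$. By Lemma \ref{l:wall},
\begin{equation}\label{Mlow}
M(t)\ge L^{-C}\qquad(t\le L).
\end{equation}
On the other hand, the reflection principle gives $T^{-w}_{t,t+w^6}1(y)\le C(y+w)_+/w^3$. If $\bar y(t)\le w^2$, then Lemma \ref{l:wall} and $v\le e^{\lambda y}$ give $M(t+w^6)\le M(t)/2+e^{-cw}$. If this happened at the first $\lfloor w\rfloor$ multiples of $w^6$, then $M$ would fall below $e^{-cw}$, against \eqref{Mlow}. So there is a time $t_1\le w^7$ with
\begin{equation}\label{J}
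J:=\int yv(t_1,y)\,dy\ge w^2M(t_1)\ge L^{-C}.
\end{equation}

\emph{Step 2: the profile at time $s\tau$.} Fix $s>0$ and a bounded continuous $\varphi$. Put $p_s=\sum_je^{a_js}\psi_j$, which is the derivative of the kernel \eqref{kernel} at $x_0=0$. Uniformly for $|a|\le w$ and $y\le\sqrt L$,
\begin{equation}\label{meander}
T^a_{t_1,s\tau}\big[\varphi(\cdot/\ell)\big](y)=\frac{(y-a)_+}\ell\Big(\int_0^\infty p_s\varphi+o(1)\Big).
\end{equation}
Indeed, the probability of avoiding the wall is $(1+o(1))(y-a)_+/(\ell\sqrt{\pi s})$. Given this event, the rescaled path converges to a Brownian meander \cite{DIM}, and the remaining functional is bounded and continuous. The same argument applied to $P_s\varphi(x_0)/x_0$ as $x_0\downarrow0$ identifies the constant. It also shows that $p_s$ is nonnegative, not identically zero, and has a Gaussian tail.

By \eqref{annealed}, the region $y>\sqrt L$ contributes at most $e^{-c\sqrt L}$ to $M(t_1)$ and to $J$. By \eqref{J}, $\int(y-a)_+v(t_1)=J(1+o(1))$ for $|a|\le w$. The two bounds of Lemma \ref{l:wall} therefore agree to leading order:
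\begin{equation}\label{entrance}
\frac\ell J\int\varphi(y/\ell)\,v(s\tau,y)\,dy\longrightarrow\int_0^\infty p_s\varphi .
\end{equation}
By (LC) this extends to $\varphi(x)=e^{\zeta x}$, locally uniformly in $\zeta\in\C$.

For $\theta=\gamma(1)+z/\ell$ define
\[
F(t,z)=\frac\ell J\exp\Big(-\int_0^t\Big(\frac\theta\lambda-1\Big)^2\Big)\int e^{\theta y}u(t,y)\,dy .
\]
Since $\theta-\lambda(s\tau)=(z+s+o(1))/\ell$, equation \eqref{entrance} gives, locally uniformly in $z$,
\begin{equation}\label{Qs}
F(s\tau,z)\longrightarrow Q_s(z):=e^{(z^3-(z+s)^3)/3}\int_0^\infty e^{(z+s)x}p_s(x)\,dx .
\end{equation}

\emph{Step 3: later times are negligible.} Fix $R$, and first let $z\in[-R,R]$. Use \eqref{FK} from time $s_0\tau$, where $s_0=s_0(R)$ is large. The drift of $Y$ at time $\sigma\tau\ge s_0\tau$ is then at least $c\sigma/\ell$. For $\sigma\ge2s_0$ the accumulated drift is at least $3c_1\sigma^2\ell$, with a constant $c_1>0$.

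Let $2s_0\le s\le N/\tau$. Since $u\le1$, equations \eqref{J} and \eqref{Qs} show that $Y_{s_0\tau}<-c_1s^2\ell$ has probability at most $L^Ce^{-cs^2\ell}$. The martingale part of $Y$ falls below $-c_1\sigma^2\ell$ at some time $\sigma\tau\ge s\tau$ with probability at most $Ce^{-cs^3}$. This follows from the Gaussian maximal inequality, summed over unit intervals of $\sigma$. Outside these two events, $Y\ge c_1s^2\ell$ on $[s\tau,N]$, and so $\int_{s\tau}^Nu(r,Y_r)\,dr\le Ne^{-cs^2\ell}$. As $s\le C\ell$ and $F(s_0\tau,z)$ is bounded, we conclude that
\begin{equation}\label{late}
0\le F(s\tau,z)-F(N,z)\le Ce^{-cs^3}.
\end{equation}

For complex $z$ with $|z|\le R$, the equation for $u$ gives
\[
\partial_tF(t,z)=-\frac\ell J\exp\Big(-\int_0^t\Big(\frac\theta\lambda-1\Big)^2\Big)\int e^{\theta y}u^2\,dy .
\]
Hence $|\partial_tF(t,z)|\le-e^{CR^2t/\tau}\,\partial_tF(t,\re z)$. Summing \eqref{late} over unit intervals of $t/\tau$, we obtain $|F(s\tau,z)-F(N,z)|\le Ce^{-cs^3}$ with new constants. So $Q_s$ converges locally uniformly to an entire function $Q_\infty$ as $s\to\infty$, and $F(N,\cdot)\to Q_\infty$ locally uniformly.

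\emph{Step 4: the limit.} Let $z<0$ and $\zeta=z+s\ge1$. By \eqref{AiLap},
\[
\int_0^\infty e^{\zeta x}\psi_j(x)\,dx=\frac{e^{\zeta^3/3-a_j\zeta}}{\Ai'(a_j)}+O(1),
\]
uniformly in $j$ and $\zeta$. The series for $p_s$ may be integrated term by term, because $\int_0^\infty e^{\zeta x}|\psi_j|\le C_\zeta e^{-a_j\zeta}$ and $s>\zeta$. By \eqref{gseries},
\[
Q_s(z)=e^{z^3/3}\big(g(z)+O(e^{-\zeta^3/3})\big).
\]
Thus $Q_\infty=\Psi_+$ on the negative axis, and hence on $\C$. Finally, \eqref{exact} shows that $F(N,z)$ equals $(\ell/J)e^{-N\phi_{\rm RS}(n)}\av{Z^n}$ times a factor which tends locally uniformly to a positive constant.
\end{proof}

\section{Replica zeros of the Sherrington--Kirkpatrick model}\label{s:SK}

\subsection{The model and known results for real replica number}\label{s:SKinput}

Fix $\beta>1$ and let
\[
Z=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac\beta{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big),
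\]
with independent standard Gaussian couplings $J_{ij}$. Put $f=\lim N^{-1}\av{\log Z}$ and $W=\log Z-Nf$. We quote five results.

\begin{enumerate}
\item[(I)] There are positive constants such that $e^{-CNx^{6/5}}\le\mathbb P(W\ge Nx)\le e^{-cNx^{6/5}}$ for large $N$ and $C_0N^{-2/3}\le x\le x_0$ \cite[Theorem 1.5]{AL}.

\item[(II)] For a convex Lipschitz function $W$ of a Gaussian vector, $s\mapsto s^{-1}\log\av{e^{sW}}$ is convex on $\R$, its value at $0$ being $\av W$ \cite{Chen}.

\item[(III)] The limit $\phi(n)$ exists for $0<n<1$, and $\phi(n)=nf+c_\beta n^6(1+o(1))$ as $n\downarrow0$, with $c_\beta>0$ \cite[Theorem 1]{Pei}. This was predicted in \cite{Kon,PR}.

\item[(IV)] For some $c>0$, $\sup_N\av{\exp(cN^{-1/6}|\log Z-\av{\log Z}|)}<\infty$ \cite{OAI}. There an independent centred Gaussian is added to $\log Z$; Jensen's inequality removes it.

\item[(V)] For $0<n<1$, $\phi(n)/n$ is the minimum of the Parisi functional over measures with mass at least $n$ at zero \cite{Tal,CM}, and the minimizer is unique. Write $[\cdots]$ for the average over a centred Gaussian $y$ of variance $\beta^2q$, reweighted by $\cosh^ny$, and put $T=\tanh y$. The equation $q=[T^2]$ has exactly one root $q_n\in(0,1)$. There is $n_{\rm AT}\in(0,1)$ such that the minimizer is $n\delta_0+(1-n)\delta_{q_n}$ if and only if $n\ge n_{\rm AT}$. At $n=n_{\rm AT}$ and $q=q_n$ one has $\beta^2[(1-T^2)^2]=1$. See the theorem on constrained minimizers at every $\beta>1$ in \cite{Pei}.
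\end{enumerate}
The papers \cite{AL,Pei,OAI} are preprints, and the proof of (V) in \cite{Pei} uses an inequality from a further unrefereed preprint.

\subsection{Number and direction of the zeros}

\begin{theorem}\label{t:SK}
For every $\beta>1$ there is $K<\infty$ with the following properties.
\begin{enumerate}
\item[(a)] $K^{-1}Nr^6\le\nu_N(0,r)\le KNr^6$ whenever $KN^{-2/15}\le r\le K^{-1}$. A compact subset of $\re n<0$ contains $o(N)$ zeros.
\item[(b)] For fixed $r\le K^{-1}$ and large $N$, at least $K^{-1}Nr^6$ zeros satisfy $|n|<r$ and $|\arg n|<\pi/11$.
\item[(c)] For large $N$, the zero nearest to the origin has modulus between $K^{-1}N^{-1/6}$ and $KN^{-2/15}$.
\item[(d)] $\liminf_N\nu_N(n_{\rm AT},r)/N>0$ for every $r>0$.
\end{enumerate}
\end{theorem}

The angle in (b) is close to $\pi/12$, the smallest one that the two-solution rule allows at a transition of the sixth order.

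\begin{proof}
(a) Put $\Lambda(s)=\log\av{e^{sW}}$ and $s_1=C_1N^{-2/15}$ with $C_1$ large. For a small constant $s_0$,
\begin{equation}\label{window}
cNs^6\le\Lambda(s)\le CNs^6\qquad(s_1\le s\le s_0).
\end{equation}
For the lower bound, use $\av{e^{sW}}\ge e^{Nsx}\,\mathbb P(W\ge Nx)$ and (I), with $x$ a small multiple of $s^5$. For the upper bound, write
\[
\av{e^{sW}}\le e^{C_0sN^{1/3}}+Ns\int_{C_0N^{-2/3}}^\infty e^{Nsx}\,\mathbb P(W\ge Nx)\,dx .
\]
Use (I) for $x\le x_0$, and the Gaussian concentration bound $e^{-cNx^2}$ for $x\ge x_0$. Polynomial factors are absorbed because $Ns^6\ge N^{1/5}$.

The function $\Lambda(s)/s$ is nondecreasing, and it is convex by (II). At $s_1$ and $2s_1$ it lies between $0$ and $CNs_1^5$. Extrapolating the chord through these two points gives
\begin{equation}\label{neg}
|\Lambda(-s)|\le CNs_1^4\,s\,(s+s_1)\qquad(s>0).
\end{equation}
In particular $\phi(n)=nf$ for $n<0$, and Proposition \ref{p:count}(a) gives the statement on $\re n<0$.

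Now take any sequence of pairs $(N,r)$ with $r\to0$ and $r/s_1\to\infty$. Put $f_j(z)=\av{e^{rzW}}$ and $V_j=Nr^6$. By \eqref{window}, \eqref{neg} and convexity, a subsequence of $V_j^{-1}\log f_j$ converges on $\R$. The limit $U_0$ vanishes for $x\le0$ and is at least $cx^6$ for $x>0$, so it is not analytic at $0$. By Proposition \ref{p:count}, $\nu_N(0,r)/(Nr^6)$ tends neither to $0$ nor to $\infty$. The sequence was arbitrary, so a uniform $K$ exists.

(b) Suppose that no $K$ works. Then for each $j$ there are $r_j\le1/j$ and arbitrarily large $N$ for which the sector contains fewer than $Nr_j^6/j$ zeros. By (III) and \eqref{neg}, we can choose these $N=N_j$ so large that $V_j^{-1}\log f_j(x)\to c_\beta x_+^6$ for all real $x$. This contradicts Proposition \ref{p:count}(c).

(c) The upper bound follows from (a). Put $X=N^{-1/6}(\log Z-\av{\log Z})$. By (IV), $|\av{e^{zX}}-1|\le|z|\av{|X|e^{|z||X|}}<1$ when $|z|$ is below a constant. This gives the lower bound.

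(d) Gaussian integration by parts gives
\[
\frac1{\beta^2}\frac{\partial[T^2]}{\partial q}=[(1-T^2)^2]-2(1-n)[T^2(1-T^2)]-\frac{n(1-n)}2\big([T^4]-[T^2]^2\big).
\]
By (V), $\partial_q[T^2]<1$ at $n=n_{\rm AT}$, $q=q_n$. The implicit function theorem shows that $q_n$ is analytic near $n_{\rm AT}$. So is
\[
\phi_{\rm RS}(n)=\log\E\big(2\cosh(\beta\sqrt{q_n}\,\zeta)\big)^n+\frac{n\beta^2}4\big((1-q_n)^2-nq_n^2\big),
\]
where $\zeta$ is a standard Gaussian. This is $n$ times the Parisi functional at $n\delta_0+(1-n)\delta_{q_n}$. By (V), $\phi=\phi_{\rm RS}$ for $n\ge n_{\rm AT}$ and $\phi<\phi_{\rm RS}$ for $n<n_{\rm AT}$. Hence $\phi$ is not analytic at $n_{\rm AT}$, and Proposition \ref{p:count}(b) applies with $V_j=N$.
\end{proof}

\section{Summary}\label{s:sum}

Replica zeros detect FRSB, and in the CREM they distinguish it from the 1RSB transition of \cite{OK2}. They approach the two transition points at the rate $N^{-1/3}$ instead of $N^{-1/2}$. Their rescaled positions are the zeros of the universal functions $\Psi_-$ and $\Psi_+$, and the incident angles are $\pi/6$ and $\pi/2$. The second value shows that perpendicular incidence does not by itself signal a transition of the first order. In the SK model, an extensive number of zeros gather both at the de Almeida--Thouless point and at $n=0$, where their number follows the law $Nr^6$.

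Two questions are left open. For the CREM we have found the positions of the zeros on the scale $N^{-1/3}$, but not their limiting distribution at a fixed distance from $n_\pm$. For the SK model we expect the nearest zero to be at distance of order $N^{-1/6}$ and the incident angle to be $\pi/12$. Theorem \ref{t:SK} places the exponent between $2/15$ and $1/6$, and bounds the smallest angle by $\pi/11$.

\end{document}
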